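\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ei}{\mathsf{ei}}
\newcommand{\es}{\mathsf{es}}
\newcommand{\ttE}{\mathtt{E}}
\newcommand{\ttP}{\mathtt{P}}
\newcommand{\ind}{\boldsymbol{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the invariance principle for the maximal particle
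  of branching random walk in random environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  We consider one-dimensional branching random walk with bounded
  i.i.d.~branching rates (BRWRE). \v{C}ern\'y and Drewitz proved a functional
  central limit theorem for its maximal particle. We give a short and
  self-contained proof under the same assumptions. It uses neither a ballot
  estimate nor a local limit theorem. It suffices to keep one tilted random
  walk in a tube of width $\varepsilon\sqrt n$, and this has probability of
  order one because Wiener measure has full support. A separate elementary
  argument recovers the almost sure $O(\ln t)$ bounds on the distances between
  the maximum, its median and the front of the parabolic Anderson model.
\end{abstract}

\section{Introduction}

In a homogeneous medium, the rightmost particle of a branching random walk or
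a branching Brownian motion moves at a constant speed, with a logarithmic
delay and bounded fluctuations; see \cite{Br78} and the monograph \cite{Shi}.
If the branching rate is a random function of the position, there is still an
asymptotic speed \cite{CP07}, but the fluctuations are much larger. For
bounded i.i.d.~rates on $\Z$, \v{C}ern\'y and Drewitz \cite{CD} proved that
the position $M(t)$ of the maximal particle satisfies an invariance principle
on the scale $\sqrt t$.

Their proof starts from exact asymptotics for the expected number of
particles, obtained with an environment-dependent tilt and a local limit
theorem. Perturbation estimates in space and time turn these into an
invariance principle for the front of the parabolic Anderson model (PAM). A
second moment computation then places $M(t)$ within $O(\ln t)$ of that front.
This last step rests on a long ballot estimate for a random walk above a
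quenched random barrier.

Drewitz and Schmitz \cite{DS} proved corresponding results for the Fisher-KPP
equation in continuous space. Hou, Ren and Song \cite{HRS} treated branching
Brownian motion in random environment. Building on Nolen \cite{No}, they
replaced the front of the PAM by a level set of a generalized eigenfunction,
which is easier to handle. Both papers also deduce the invariance principle
from an $O(\ln t)$ bound. More recently, tightness of the recentered maximum
was proved in \cite{CDO,Kr24,CDa}. For environments that are random in time,
the logarithmic correction was identified in \cite{MM}.

The observation behind the present paper is that the invariance principle
needs no barrier estimate. An error $o(\sqrt t)$ is harmless, and for such an
error the required bound follows from weak convergence alone. With the
eigenfunction centering, the remaining steps take a few lines each. We also
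show that the same scheme gives the logarithmic bounds of \cite{CD}, when it
is combined with an exponential tilt on dyadic blocks. No result of the papers
above is used in the proofs. The ideas that we borrow from them are listed in
Section~\ref{sec:strategy}.

\section{Definition of the model and main results}

The environment is a family $\xi=(\xi(x))_{x\in\Z}$ with law $\P$, and the
initial configuration is a function $u_0:\Z\to\N_0$. As in \cite{CD}, we
suppose that
\begin{gather}
  \label{eq:POT}\tag{POT}
  \text{the $\xi(x)$ are i.i.d.,}\qquad
  0<\ei:=\essinf\xi(0)<\es:=\esssup\xi(0)<\infty,\\
  \label{eq:INI}\tag{INI}
  \ind_{\{0\}}\le u_0\le C\ind_{-\N_0}\quad\text{for some }C<\infty.
\end{gather}
Given $\xi$, we start with $u_0(x)$ particles at each site $x$. Independently
of one another, particles perform simple random walks with jump rate one, and
a particle at $x$ splits in two at rate $\xi(x)$. The quenched law is denoted
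by $\ttP^\xi_{u_0}$, and by $\ttP^\xi_x$ for a single initial particle at $x$.
Let $N(t)$ be the set of particles at time $t$, and let $(Y_s)_{s\le t}$ be
the ancestral path of $Y\in N(t)$. We write $N(t,x)$ for the number of
particles at $x$, and $N^\ge(t,x)$ for the number in $[x,\infty)$. The speed
$v_0$ is the positive zero of the Lyapunov exponent, so that $\P$-a.s.
\begin{equation}
  \label{eq:v0}
  \lambda(v_0):=\lim_{t\to\infty}\frac1t
  \ln\ttE^\xi_0\big[N(t,\lfloor v_0t\rfloor)\big]=0 .
\end{equation}

Under $P_x$, let $X$ be a rate-one simple random walk started at $x$, and let
$H_y$ be its hitting time of $y$. For $\alpha>\es$ set
\begin{equation}
  \label{eq:kappa}
  \kappa_x(\alpha):=-\ln E_{x-1}\Big[\exp\int_0^{H_x}(\xi(X_s)-\alpha)\dd s\Big],
  \qquad K(\alpha):=\E[\kappa_1(\alpha)].
\end{equation}
We will see that $K$ is increasing and strictly concave. The last assumption
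is
\begin{equation}
  \label{eq:VEL}\tag{VEL}
  v_0>v_c:=1/K'(\es+).
\end{equation}
This is the definition of $v_c$ adopted in \cite[Section~4.1]{CD}, where the
function $L(\eta)$ equals $-K(\es-\eta)$. By Lemma~\ref{lem:speed} in the
Appendix, there is a unique $\gamma>\es$ with
\begin{equation}
  \label{eq:gamma}
  K'(\gamma)=1/v_0,\qquad K(\gamma)=\gamma/v_0 .
\end{equation}
We abbreviate $\kappa_x=\kappa_x(\gamma)$ and $K=K(\gamma)$, and put
\begin{equation}
  \label{eq:sigma}
  \sigma^2:=\Var(\kappa_1)+2\sum_{j\ge2}\Cov(\kappa_1,\kappa_j),
  \qquad \overline\sigma:=\sigma\sqrt{v_0}/K .
\end{equation}
Then $\overline\sigma$ is the constant $\overline\sigma_{v_0}$ of \cite{CD}.

\subsection{Behavior of the maximally displaced particle}

Let $M(t):=\max\{Y_t:Y\in N(t)\}$. Our main purpose is to prove the following
result, which is \cite[Theorem~2.1]{CD}.

\begin{theorem}
  \label{thm:FCLT}
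  Assume \eqref{eq:POT}, \eqref{eq:INI} and \eqref{eq:VEL}. Then
  $\overline\sigma\in(0,\infty)$, and under $\P\times\ttP^\xi_{u_0}$ the
  processes
  \[
    \Big(\frac{M(nt)-v_0nt}{\overline\sigma\sqrt n}\Big)_{t\ge0}
  \]
  converge in distribution, in the Skorokhod topology, to standard Brownian
  motion as $n\to\infty$.
\end{theorem}

We will compare $M(t)$ with an explicit function of the environment. Define
$S:\Z\to\mathbb R$ and the \emph{front} $f$ by
\begin{equation}
  \label{eq:front}
  S(0):=0,\qquad S(x)-S(x-1):=\kappa_x,\qquad
  f(t):=\max\{x\in\Z:S(x)\le\gamma t\}.
\end{equation}
The second result involves also the quenched median and the front of the PAM,
\[
  m(t):=\sup\big\{x\in\Z:\ttP^\xi_{u_0}(M(t)\ge x)\ge\tfrac12\big\},\qquad
  \overline m(t):=\sup\big\{x\in\Z:\ttE^\xi_{u_0}[N^\ge(t,x)]\ge\tfrac12\big\}.
\]
It is not needed for Theorem~\ref{thm:FCLT}.

\begin{theorem}
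  \label{thm:log}
  Under the same assumptions there is a constant $C<\infty$ such that,
  $\P\times\ttP^\xi_{u_0}$-a.s., for all large $t$,
  \[
    f(t)-C\ln t\le m(t)\le\overline m(t)\le f(t)+C
    \qquad\text{and}\qquad |M(t)-f(t)|\le C\ln t .
  \]
\end{theorem}

\begin{corollary}
  \label{cor:log}
  Almost surely, $\overline m(t)-m(t)$ and $|M(t)-m(t)|$ are eventually at
  most $C\ln t$. Moreover, Theorem~\ref{thm:FCLT} holds with $m$ or
  $\overline m$ in place of $M$.
\end{corollary}

\begin{remark}
  The corollary contains Proposition~2.3, Theorem~2.4, Corollary~2.7 and the
  case $v=v_0$ of Theorem~2.6 in \cite{CD}. The central limit theorem for the
  Fisher-KPP front follows from the one for $m(t)$ by the symmetry argument in
  Section~7 there. We do not treat the other results of \cite{CD} on the PAM,
  which concern general velocities and play no role in our proof.
\end{remark}

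\section{Strategy of the proof}
\label{sec:strategy}

Give a particle at site $x$ at time $t$ the weight $e^{S(x)-\gamma t}$. The
total weight is a martingale, so no particle gets far ahead of $f$. The
increments of $S$ are stationary and weakly dependent, so $f$ satisfies an
invariance principle. Both facts are proved in Section~\ref{sec:front}.

For the lower bound we consider the walk $X$ under the tilted measure $Q$
associated with these weights. Its delay behind the front on reaching $k$ is
measured by $\gamma H_k-S(k)$. Suppose that this quantity stays in $[-A,A]$
with $Q$-probability at least $e^{-A}$, where $A\ge\ln t$. A second moment
bound then gives a particle within $O(A)$ of the front with probability
$e^{-O(A)}$. Waiting for a time of order $A$ produces enough independent
attempts to make success almost certain. Thus $M=f+O(A)$. For
Theorem~\ref{thm:FCLT} we may take $A=\varepsilon\sqrt t$, and then the tube
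has probability of order one. This is the content of Section~\ref{sec:max}.
In Section~\ref{sec:log} we reach $A=C\ln t$.

Several ingredients come from earlier work. The measure $Q$, the splitting of
the delay into a quenched martingale and a function of the environment, and
the decay of dependence in Lemma~\ref{lem:gordin} are from \cite{CD}. The jump
rates under $Q$ are computed in \cite{CDa}. The front $f$ is the lattice
version of the centering in \cite{HRS}; compare also \cite{No,MM,Kr24}. Second
moments restricted to a tube are standard in the homogeneous theory (see
e.g.~\cite{GHS}), and so is the use of many independent attempts \cite{McD}.
Dyadic decompositions for a random barrier appear in \cite{CD}, and a change
of drift on dyadic scales is used for Brownian motion in
\cite[Section~10]{Kr22}. To our knowledge, what is new is the use of the
support theorem in place of a barrier estimate (Lemma~\ref{lem:tube}), and the
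way the path is steered to its endpoint in Section~\ref{sec:log}.

The only tool that we quote from the theory of branching processes is the
following special case of the many-to-few lemma \cite{HR}. Its second formula
sorts pairs of particles by the time $s$ at which their ancestral lines split.
We write $\mathcal G_s=\sigma(X_r:r\le s)$.

\begin{proposition}[Feynman-Kac formulas]
  \label{prop:FK}
  For every measurable functional $F\ge0$ of paths on $[0,t]$,
  \begin{align*}
    \ttE^\xi_x\Big[\sum_{Y\in N(t)}F(Y)\Big]
    &=E_x\Big[e^{\int_0^t\xi(X_r)\dd r}F(X)\Big],\\
    \ttE^\xi_x\Big[\sum_{Y\ne Y'\in N(t)}F(Y)F(Y')\Big]
    &=2\int_0^tE_x\Big[e^{\int_0^s\xi(X_r)\dd r}\,\xi(X_s)\,
      E_x\big[e^{\int_s^t\xi(X_r)\dd r}F(X)\,\big|\,\mathcal G_s\big]^2\Big]\dd s .
  \end{align*}
\end{proposition}

We also use two textbook facts about a standard Brownian motion $W$.
\begin{itemize}
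  \item[(W1)] \emph{Martingale invariance principle} \cite[Section~18]{Bi}.
    Let the increments of a martingale $(\mathcal M_k)$ with $\mathcal M_0=0$
    be bounded in $L^4$, and let the averages of their first $n$ conditional
    variances converge a.s.~to a constant $s^2$. Then
    $\mathcal M_{n\cdot}/\sqrt n$ converges in distribution to $sW$ in
    $C[0,\infty)$.
  \item[(W2)] \emph{Support of Wiener measure.} If $s,\varepsilon>0$ and
    $g\in C[0,2]$ has $g(0)=0$, then $\sup_{[0,2]}|sW-g|<\varepsilon$ with
    positive probability.
\end{itemize}

\paragraph{Notational conventions.}
The three assumptions are in force throughout, and all environments take
values in $[\ei,\es]$. Constants $c,C\in(0,\infty)$ may change from line to
line, while indexed constants are fixed. They depend only on the law of
$\xi(0)$ and the constant in \eqref{eq:INI}. Sequences are interpolated
linearly when rescaled. We write $Q[\,\cdot\,]$ for expectation under $Q$.

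\section{The tilted walk and the front}
\label{sec:front}

\subsection{Tilted random walk measures}
\label{ssec:tilt}

In this subsection $\xi$ is fixed and \eqref{eq:gamma} is not used. Hence
$\gamma$ may be replaced by any $\alpha>\es$, with constants that are locally
uniform in $\alpha$.

In \eqref{eq:kappa}, $H_x$ is at least the time of the first jump, with
equality if that jump is to the right. Therefore
\begin{equation}
  \label{eq:kbounds}
  0<\kappa_-:=\ln(1+\gamma-\es)\le\kappa_x\le\kappa_+:=\ln(2+2\gamma).
\end{equation}
Conditioning on the first jump and using the strong Markov property gives
$2(1+\gamma-\xi(x))e^{-\kappa_{x+1}}=1+e^{-\kappa_x-\kappa_{x+1}}$, that is,
\begin{equation}
  \label{eq:eigen}
  \tfrac12e^{S(x+1)-S(x)}+\tfrac12e^{S(x-1)-S(x)}=1+\gamma-\xi(x).
\end{equation}
Under $Q_x$, let $X$ be the Markov chain started at $x$ that jumps from $z$ to
$z\pm1$ at rate $\frac12e^{S(z\pm1)-S(z)}$. By \eqref{eq:eigen}, its total
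jump rate at $z$ is $1+\gamma-\xi(z)\le1+\gamma$. Comparing jump rates and
holding times along a path, we find
\begin{equation}
  \label{eq:density}
  \frac{\mathrm dQ_x}{\mathrm dP_x}\Big|_{\mathcal G_t}
  =w_t\,e^{\int_0^t\xi(X_s)\dd s},\qquad\text{where}\quad
  w_t:=e^{S(X_t)-S(X_0)-\gamma t}.
\end{equation}
So the first formula of Proposition~\ref{prop:FK} becomes
\begin{equation}
  \label{eq:m21}
  \ttE^\xi_x\Big[\sum_{Y\in N(t)}w_t(Y)F(Y)\Big]=Q_x[F(X)].
\end{equation}

\begin{lemma}
  \label{lem:tau}
  Under $Q_x$ the times $\tau_i:=H_i-H_{i-1}$, $i>x$, are finite and
  independent, and their laws do not depend on $x$. They satisfy
  \[
    \mu_i:=Q_x[\tau_i]=\kappa_i'(\gamma),\qquad
    \Var_{Q_x}(\tau_i)=-\kappa_i''(\gamma)\in[c,C],\qquad
    Q_x[\tau_i^4]\le C .
  \]
\end{lemma}

\begin{proof}
  By \eqref{eq:density} and optional stopping, for measurable $g\ge0$,
  \begin{equation}
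    \label{eq:taulaw}
    Q_{i-1}[g(H_i);H_i<\infty]
    =e^{\kappa_i}E_{i-1}\Big[g(H_i)\exp\int_0^{H_i}(\xi(X_s)-\gamma)\dd s\Big].
  \end{equation}
  Taking $g=1$ shows that $H_i$ is finite, and the strong Markov property
  gives the other assertions of the first sentence. The exponential in
  \eqref{eq:taulaw} is at most $e^{-(\gamma-\es)H_i}$. This bounds all moments
  and allows us to differentiate \eqref{eq:kappa} under the expectation. The
  paths whose first jump is to the right show that the law of $\tau_i$
  dominates $\frac12e^{-(1+\gamma)s}\dd s$, which bounds the variance from
  below.
\end{proof}

\subsection{An invariance principle for the front}

\begin{proposition}
  \label{prop:front}
  We have $\overline\sigma\in(0,\infty)$, and Theorem~\ref{thm:FCLT} holds
  with $f$ in place of $M$.
\end{proposition}

\begin{proof}
  Let $U(x):=S(x)-Kx$. By Lemma~\ref{lem:gordin}, $\sigma\in(0,\infty)$ and
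  $U(n\,\cdot)/\sqrt n$ converges in distribution to $\sigma W$. Since
  $0\le\gamma t-S(f(t))\le\kappa_+$ and $\gamma=v_0K$,
  \[
    f(t)-v_0t=-U(f(t))/K+O(1).
  \]
  By the ergodic theorem, $f(nt)/n\to v_0t$ a.s., locally uniformly in $t$.
  A random change of time \cite[Section~14]{Bi} now shows that
  $(f(nt)-v_0nt)/\sqrt n$ converges, as a process, to $-\sigma W(v_0t)/K$.
\end{proof}

\subsection{No particle is far ahead of the front}

\begin{lemma}
  \label{lem:upper}
  For every environment, $m(t)\le\overline m(t)\le f(t)+C$ for all $t\ge0$,
  and
  \[
    \ttP^\xi_{u_0}\big(M(t)>f(t)+a\text{ for some }t\ge0\big)\le Ce^{-ca},
    \qquad a\in\N .
  \]
\end{lemma}

\begin{proof}
  By \eqref{eq:m21} and the Markov property,
  $\sum_{Y\in N(t)}e^{S(Y_t)-\gamma t}$ is a nonnegative martingale under
  $\ttP^\xi_x$, with mean $e^{S(x)}$. By \eqref{eq:INI} and
  \eqref{eq:kbounds}, $\sum_xu_0(x)e^{S(x)}\le C$. A particle to the right of
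  $f(t)+a$ contributes at least $e^{\kappa_-a}$ to the sum. The second claim
  thus follows from the maximal inequality and a union bound over the initial
  particles. For the first claim, use
  $\ttP^\xi_{u_0}(M(t)\ge x)\le\ttE^\xi_{u_0}[N^\ge(t,x)]\le Ce^{\gamma t-S(x)}$.
\end{proof}

\section{The front approximates the maximum}
\label{sec:max}

Adding particles can only increase $M$, so for the lower bound we may start
from one particle at the origin. For $x\le k$ define the delay
\[
  \beta_{x,k}:=\gamma(H_k-H_x)-(S(k)-S(x))=\sum_{i=x+1}^k(\gamma\tau_i-\kappa_i).
\]
We call an environment \emph{$(n,A)$-good} if
\begin{equation}
  \label{eq:good}
  Q_x\Big(\min_{x\le k\le y}\beta_{x,k}\ge-A,\ \beta_{x,y}\le A\Big)\ge e^{-A}
  \qquad\text{for all }-n\le x\le y\le n .
\end{equation}

\subsection{The maximum in a good environment}

We first pass from the tilted walk to the particles.

\begin{lemma}
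  \label{lem:second}
  Let $G$ be a measurable set of paths on $[0,t]$ on which
  $\sup_{s\le t}w_s\le e^A$. Then
  \[
    \ttP^\xi_x\big(\text{some }Y\in N(t)\text{ has its path in }G\big)
    \ge\frac{e^{-A}\,Q_x(G)}{1+2\,\es\,t}.
  \]
\end{lemma}

\begin{proof}
  Let $Z:=\sum_{Y\in N(t)}w_t(Y)\ind_G(Y)$, so that $\ttE^\xi_x[Z]=Q_x(G)$.
  For $F=w_t\ind_G$, the conditional expectation in Proposition~\ref{prop:FK}
  equals $w_sQ_x(G\,|\,\mathcal G_s)$, by \eqref{eq:density}. This vanishes
  unless $w_s\le e^A$. Hence
  \[
    \ttE^\xi_x[Z^2]=Q_x[w_t;G]
    +2\int_0^tQ_x\big[\xi(X_s)\,w_s\,Q_x(G\,|\,\mathcal G_s)^2\big]\dd s
    \le(1+2\,\es\,t)\,e^AQ_x(G).
  \]
  Now use $\ttP^\xi_x(Z>0)\ge\ttE^\xi_x[Z]^2/\ttE^\xi_x[Z^2]$.
\end{proof}

\begin{proposition}
  \label{prop:lower}
  Let $c_0:=\kappa_-/(2\gamma)$. There is $C_0<\infty$ such that for all large
  $n$, all $A\in[\ln n,\sqrt n\,]$ and every $(n,A)$-good $\xi$,
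  \[
    \ttP^\xi_0\big(M(s)\ge f(s)-C_0A\text{ for all }s\le c_0n\big)\ge1-n^{-2}.
  \]
\end{proposition}

\begin{proof}
  \emph{Step 1: one attempt.} Let $|x|\le n/2$ and $0\le t\le c_0n$. Let
  $y=y(x,t)$ be the largest site with $S(y)-S(x)\le(\gamma t-A)^+$. By
  \eqref{eq:kbounds}, $x\le y\le n$ and
  \begin{equation}
    \label{eq:y}
    S(y)\ge S(x)+\gamma t-A-\kappa_+ .
  \end{equation}
  We claim that there is a constant $C_1$ with
  \begin{equation}
    \label{eq:attempt}
    \ttP^\xi_x\big(M(s)\ge y\text{ for all }s\in[t,t+1]\big)\ge e^{-C_1A}.
  \end{equation}
  On the event in \eqref{eq:good} we have $|\gamma H_y-(S(y)-S(x))|\le A$.
  This gives $H_y\le t$ (trivially so if $y=x$) and, by \eqref{eq:y},
  $t+1-H_y\le CA$. Let $G$ be the event that, in addition, $X$ stays at $y$
  during $[H_y,t+1]$. The jump rates are at most $1+\gamma$, so
  $Q_x(G)\ge e^{-CA}$. On $G$, let $s\le t+1$ and $k:=\max_{r\le s}X_r$. Then
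  $x\le k\le y$, $X_s\le k$ and $H_k\le s$. As $S$ is increasing, it follows
  that $w_s\le e^{-\beta_{x,k}}\le e^A$. Since $t+1\le Cn\le Ce^A$,
  Lemma~\ref{lem:second} yields \eqref{eq:attempt}.

  \emph{Step 2: many attempts.} Let $r:=DA$, where the constant $D$ satisfies
  $D\ge3$ and $\ei\,D/2\ge C_1+3$. Let $\mathcal A$ be the event that
  $|N(r)|\ge e^{\ei\,r/2}$ and that no particle in $N(r)$ has more than
  $(\es+3)r$ jumps along its path. The population size $|N(r)|$ dominates a
  Yule process of rate $\ei$ at time $r$, which is geometric with parameter
  $e^{-\ei\,r}$. The number of jumps of $X$ up to time $r$ is Poisson with
  mean $r$. So Proposition~\ref{prop:FK} and a Chernoff bound give
  \[
    \ttP^\xi_0(\mathcal A^c)\le e^{-\ei\,r/2}+e^{\es\,r}e^{(e-1)r-(\es+3)r}
    \le2e^{-3A}\le2n^{-3}.
  \]
  On $\mathcal A$ we have $f(s)-M(s)\le CA$ for $s\le r$. Moreover, all
  particles at time $r$ are at sites $x$ with $|x|\le CA\le n/2$.

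  Condition on the process up to time $r$, suppose that $\mathcal A$ occurs,
  and fix an integer $t\in[0,c_0n]$. Apply \eqref{eq:attempt} to the
  independent progenies of the particles in $N(r)$. The probability that all
  of them fail is at most
  \[
    \exp\big(-e^{\ei\,r/2-C_1A}\big)\le\exp(-e^A)\le e^{-n}.
  \]
  If the progeny of a particle at $x$ succeeds, then $M(s)\ge y(x,t)$ for all
  $s\in[r+t,r+t+1]$. For these $s$, \eqref{eq:y} gives
  $S(y(x,t))\ge\gamma s-CA$, and hence $y(x,t)\ge f(s)-CA$. A union bound over
  $t$ finishes the proof, as $2n^{-3}+(c_0n+1)e^{-n}\le n^{-2}$ for large $n$.
\end{proof}

\subsection{Most environments are good}

We split the delay into a quenched martingale and its quenched mean:
\begin{equation}
  \label{eq:split}
  \beta_{0,k}=B_k+R_k,\qquad B_k:=\sum_{i=1}^k\gamma(\tau_i-\mu_i),\qquad
  R_k:=\sum_{i=1}^k\rho_i,\qquad \rho_i:=\gamma\mu_i-\kappa_i .
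\end{equation}
By Lemma~\ref{lem:tau} and \eqref{eq:gamma},
$\E[\rho_i]=\gamma K'(\gamma)-K(\gamma)=0$.

\begin{lemma}
  \label{lem:tube}
  For every $\varepsilon>0$,
  $\P(\xi\text{ is $(n,\varepsilon\sqrt n)$-good})\to1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
  We have $\beta_{x,k}=\beta_{-n,k}-\beta_{-n,x}$, and the law of
  $(\beta_{x,k})_{k\ge x}$ is the same under $Q_x$ and $Q_{-n}$. After a shift
  of the environment by $n$, it therefore suffices to show that
  \[
    p_n:=Q_0\Big(\max_{k\le2n}|B_k+R_k|\le\tfrac\varepsilon2\sqrt n\Big)
  \]
  is at least $e^{-\varepsilon\sqrt n}$ with $\P$-probability tending to one.

  Fix $\delta>0$ and let $\|\cdot\|$ be the uniform norm on $[0,2]$. By
  Lemma~\ref{lem:gordin}, the functions $R_{n\cdot}/\sqrt n$ are tight in
  $C[0,2]$. So there are finitely many $g_1,\dots,g_J\in C[0,2]$, vanishing at
  $0$, such that for all $n$
  \begin{equation}
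    \label{eq:net}
    \P\big(\|R_{n\cdot}/\sqrt n+g_j\|<\varepsilon/4\text{ for some }j\big)
    \ge1-\delta .
  \end{equation}
  By Lemma~\ref{lem:tau}, the ergodic theorem and (W1), for $\P$-a.e.~$\xi$
  the process $B_{n\cdot}/\sqrt n$ converges in $Q_0$-distribution to $sW$,
  where $s^2=-\gamma^2K''(\gamma)>0$. By (W2) and the portmanteau theorem,
  there is a deterministic $p>0$ such that, $\P$-a.s., for all large $n$,
  \begin{equation}
    \label{eq:support}
    Q_0\big(\|B_{n\cdot}/\sqrt n-g_j\|<\varepsilon/4\big)\ge p
    \qquad\text{for all }j\le J .
  \end{equation}
  Together, \eqref{eq:net} and \eqref{eq:support} give
  $\liminf_n\P(p_n\ge p)\ge1-\delta$. Since $e^{-\varepsilon\sqrt n}\le p$ for
  large $n$ and $\delta$ is arbitrary, the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:FCLT} (functional CLT for the maximum)}

\begin{proof}[Proof of Theorem~\ref{thm:FCLT}]
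  For each $\varepsilon\in(0,1)$, Lemma~\ref{lem:tube} and
  Proposition~\ref{prop:lower} show that
  $\sup_{t\le c_0n}(f(t)-M(t))\le C_0\varepsilon\sqrt n$ with
  $\P\times\ttP^\xi_{u_0}$-probability tending to one. The constants $c_0$ and
  $C_0$ do not depend on $\varepsilon$. Combining this with
  Lemma~\ref{lem:upper}, we get for every $T>0$ that
  \[
    \frac1{\sqrt n}\sup_{t\le T}|M(nt)-f(nt)|\longrightarrow0
    \qquad\text{in probability.}
  \]
  The theorem now follows from Proposition~\ref{prop:front}.
\end{proof}

\section{The logarithmic bound}
\label{sec:log}

To obtain Theorem~\ref{thm:log} we only have to replace Lemma~\ref{lem:tube}
by the following estimate.

\begin{proposition}
  \label{prop:loggood}
  There is $C_2\ge1$ such that
  $\P(\xi\text{ is $(n,C_2\ln n)$-good})\ge1-n^{-2}$ for all large $n$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:log} and Corollary~\ref{cor:log}]
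  The upper bounds are in Lemma~\ref{lem:upper}. By the Borel-Cantelli lemma,
  $\P$-a.e.~$\xi$ is $(n,C_2\ln n)$-good for all large $n$. For such $\xi$,
  Proposition~\ref{prop:lower} with $n=\lceil t/c_0\rceil$ gives
  $m(t)\ge f(t)-C\ln t$ for large $t$. A second application of the
  Borel-Cantelli lemma gives the same bound for $M(t)$, almost surely. This
  proves the theorem. The corollary follows from it and from
  Proposition~\ref{prop:front}. Bounded times are negligible there, because
  $P_0(X_t\ge0)\ge\frac12$ implies $0\le m(t)\le\overline m(t)\le f(t)+C$.
\end{proof}

We prove Proposition~\ref{prop:loggood} by steering $B$ block by block. The
next lemma gives the cost of one block.

\begin{lemma}
  \label{lem:block}
  There are $b,c_1>0$ such that for every environment, all $x\ge0$,
  $\ell\ge1$ and $|z|\le c_1\ell$, the increments $B'_k:=B_{x+k}-B_x$ satisfy
  \[
    Q_0\Big(|B'_\ell-z|\le b\sqrt\ell,\
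      \min_{k\le\ell}B'_k\ge\min(z,0)-b\sqrt\ell\Big)
    \ge e^{-C(1+z^2/\ell)} .
  \]
\end{lemma}

\begin{proof}
  For $|\theta|\le(\gamma-\es)/(2\gamma)$ let
  $\Lambda(\theta):=\ln Q_0[e^{\theta B'_\ell}]\ge0$, and let $\widetilde Q$
  have density $e^{\theta B'_\ell-\Lambda(\theta)}$ with respect to $Q_0$. By
  \eqref{eq:taulaw}, under $\widetilde Q$ the $\tau_i$ with $x<i\le x+\ell$
  are independent and have the laws that belong to the parameter
  $\alpha=\gamma(1-\theta)$. So their variances lie in $[c,C]$, and
  $\Lambda''\ge c\ell$. Also $\Lambda'(0)=0$. If $c_1$ is small, we can thus
  choose $\theta$ with $\Lambda'(\theta)=z$ and $|\theta|\le C|z|/\ell$. The
  $\widetilde Q$-means of all increments of $B'$ have the sign of $\theta$, so
  $\widetilde Q[B'_k]$ lies between $0$ and $\widetilde Q[B'_\ell]=z$. For
  large $b$, Kolmogorov's inequality shows that the event in the lemma has
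  $\widetilde Q$-probability at least $\frac12$. On this event,
  $\mathrm dQ_0/\mathrm d\widetilde Q\ge e^{-|\theta|(|z|+b\sqrt\ell)}
  \ge e^{-C(1+z^2/\ell)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:loggood}]
  By stationarity and a union bound, it suffices to verify the inequality in
  \eqref{eq:good} for $x=0$ and a fixed $y\le2n$, outside an event of
  $\P$-probability $n^{-5}$. Write $\beta_k=\beta_{0,k}$. Let
  $\ell_*:=\lceil D\ln n\rceil$, with a constant $D\ge1$ to be chosen below.
  If $y<\ell_*$, then $\beta_k\ge-\kappa_+\ell_*$ for all $k\le y$, and
  $Q_0(\beta_y\le C\ell_*)\ge\frac12$ by Markov's inequality. So we may assume
  $y\ge\ell_*$.

  \emph{Step 1: blocks.} For $\ell=\ell_*,2\ell_*,4\ell_*,\dots$ in turn, cut
  a block of length $\ell$ off each end of what remains of $[0,y]$, as long as
  the remainder has length at least $4\ell$. Keep the last remainder as the
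  middle block. This gives points $0=k_0<\dots<k_J=y$ with
  $J\le2\log_2(2n)+1$. The lengths $\ell_j:=k_j-k_{j-1}$ are at least
  $\ell_*$, neighboring lengths differ by a factor of at most $8$, and
  $\ell_1,\ell_J\le4\ell_*$. Set $d_0=d_{J+1}=0$ and
  \[
    d_j:=b\sqrt{\ell_j}+\max_{k_{j-1}\le k\le k_j}|R_k-R_{k_{j-1}}|,
    \qquad \Xi:=\sum_{j=1}^Jd_j^2/\ell_j .
  \]
  By Lemma~\ref{lem:gordin}, $R$ is within a constant of an
  $(\mathcal F_k)$-martingale with bounded increments. The maximal
  Azuma-Hoeffding inequality therefore gives
  $\P(d_j\ge(C+u)\sqrt{\ell_j}\,|\,\mathcal F_{k_{j-1}})\le2e^{-cu^2}$ for
  $u\ge0$, and so $\E[e^{cd_j^2/\ell_j}\,|\,\mathcal F_{k_{j-1}}]\le C$. As
  $d_j$ is $\mathcal F_{k_j}$-measurable, $\E[e^{c\Xi}]\le C^J$. Hence there
  is $C_3$, not depending on $D$, with $\P(\Xi>C_3\ln n)\le n^{-5}$. From now
  on fix an environment with $\Xi\le C_3\ln n$.

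  \emph{Step 2: steering.} Define target heights $h_0=h_J=0$ and
  $h_j:=2(d_j+d_{j+1})$ for $0<j<J$. Suppose that
  \begin{equation}
    \label{eq:target}
    |\beta_{k_{j-1}}-h_{j-1}|\le d_{j-1},
  \end{equation}
  which is true for $j=1$. On the $j$-th block we ask for the event of
  Lemma~\ref{lem:block} with
  \[
    z=z_j:=h_j-\beta_{k_{j-1}}-(R_{k_j}-R_{k_{j-1}}).
  \]
  By \eqref{eq:target}, $|z_j|\le\overline z_j:=5(d_{j-1}+d_j+d_{j+1})$.
  Neighboring blocks have comparable lengths, so
  $\sum_j\overline z_j^{\,2}/\ell_j\le C\,\Xi\le CC_3\ln n$. Since
  $\ell_j\ge D\ln n$, we can fix $D$ so large that
  $\overline z_j\le c_1\ell_j$ for all $j$. Thus the lemma applies. On its
  event, $|\beta_{k_j}-h_j|\le b\sqrt{\ell_j}\le d_j$, which is
  \eqref{eq:target} for $j+1$. Moreover, for $k_{j-1}\le k\le k_j$,
  \[
    \beta_k\ge\beta_{k_{j-1}}+\min(z_j,0)-d_j
    \ge\min(h_{j-1}-d_{j-1},\,h_j-d_j)-d_j .
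  \]
  The right-hand side is nonnegative if $1<j<J$, and at least $-2d_j$ if
  $j\in\{1,J\}$. The increments of $R$ are bounded, so $d_1,d_J\le C\ell_*$.
  Consequently, if all $J$ events occur, then
  $\min_{k\le y}\beta_k\ge-C\ln n$ and $\beta_y\le d_J\le C\ln n$. The
  increments of $B$ are independent, so by successive conditioning this
  happens with $Q_0$-probability at least
  \[
    \prod_{j=1}^Je^{-C(1+\overline z_j^{\,2}/\ell_j)}\ge e^{-C(J+\Xi)}
    \ge e^{-C\ln n}.
  \]
  This is the required inequality with $A=C_2\ln n$, for $C_2$ large.
\end{proof}

\section{Open questions}

We mention two questions that the method does not answer.
\begin{enumerate}
  \item What are the fluctuations of $M(t)$ if \eqref{eq:VEL} fails? Then
    \eqref{eq:gamma} has no solution $\gamma>\es$, and we lose the uniform
    bounds of Lemma~\ref{lem:tau}.
  \item Does $(f(t)-M(t))/\ln t$ converge in probability, as its analogue does
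    for environments that are random in time \cite{MM}? The constants in
    Section~\ref{sec:log} are far from optimal.
\end{enumerate}

\appendix
\section{Auxiliary results}

The two lemmas below rely only on Section~\ref{ssec:tilt} and (W1).

\subsection{The tilting parameter}

\begin{lemma}
  \label{lem:speed}
  There is a unique $\gamma>\es$ with $K'(\gamma)=1/v_0$, and it satisfies
  $K(\gamma)=\gamma/v_0$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:tau} we may differentiate $K$ twice under the expectation,
  and $K'>0>K''$. Since $K(\alpha)\le\ln(2+2\alpha)$, the derivative $K'$
  decreases continuously from $1/v_c$ to $0$ on $(\es,\infty)$. The first
  claim thus follows from \eqref{eq:VEL}.

  Let $n=\lfloor v_0t\rfloor$, and indicate the parameter $\alpha>\es$ by a
  superscript. By \eqref{eq:m21},
  \[
    \ttE^\xi_0[N(t,n)]=e^{\alpha t-S^\alpha(n)}\,Q_0^\alpha(X_t=n),
  \]
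  and $S^\alpha(n)/t\to v_0K(\alpha)$ a.s.~by the ergodic theorem. Taking
  $\alpha=\gamma$ gives $\lambda(v_0)\le\gamma-v_0K(\gamma)$. Now let
  $\alpha>\gamma$. By the ergodic theorem and Chebyshev's inequality,
  $\P$-a.s., $H_n/t\to v_0K'(\alpha)<1$ in $Q^\alpha_0$-probability. After
  time $H_n$, the walk stays at $n$ until time $t$ with probability at least
  $e^{-(1+\alpha)(t-H_n)}$. Hence
  \[
    \lambda(v_0)\ge\alpha-v_0K(\alpha)-(1+\alpha)\big(1-v_0K'(\alpha)\big).
  \]
  Letting $\alpha\downarrow\gamma$, we get $\lambda(v_0)=\gamma-v_0K(\gamma)$.
  This vanishes by \eqref{eq:v0}.
\end{proof}

\subsection{Martingale approximation}

Let $\mathcal F_k:=\sigma(\xi(x):x<k)$. The following is Gordin's
decomposition \cite{Go}.

\begin{lemma}
  \label{lem:gordin}
  Let $g_i=\kappa_i-K$ for all $i$, or $g_i=\gamma\mu_i-\kappa_i$ for all $i$,
  and put $G_k:=g_1+\dots+g_k$. Then $G$ is $(\mathcal F_k)$-adapted and
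  differs by at most $C$ from an $(\mathcal F_k)$-martingale with increments
  bounded by $C$. Moreover, $G_{n\cdot}/\sqrt n$ converges in
  $\P$-distribution to $sW$ for some $s\in[0,\infty)$. In the first case,
  $s=\sigma>0$.
\end{lemma}

\begin{proof}
  In both cases $(g_i)$ is bounded, stationary, centered and adapted. We have
  $\kappa_i=-\ln a_0$ and $\mu_i=a_1/a_0$, where
  \[
    a_p:=E_{i-1}\Big[H_i^p\exp\int_0^{H_i}(\xi(X_s)-\gamma)\dd s\Big]\le C,
    \qquad a_0\ge e^{-\kappa_+}.
  \]
  Change the environment to the left of $i-k$. This affects only paths that
  make at least $k$ jumps before $H_i$. Let $T_k$ be the time of the $k$-th
  jump and $\delta=(\gamma-\es)/2$. Then $a_0$ and $a_1$ change by at most
  $CE_{i-1}[e^{-\delta T_k}]=C(1+\delta)^{-k}$. So $g_{i+k}$ is within
  $Ce^{-ck}$ of a function of $\xi(i),\dots,\xi(i+k-1)$, and therefore
  \begin{equation}
    \label{eq:mix}
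    \big|\E[g_{i+k}\,|\,\mathcal F_i]\big|\le Ce^{-ck}.
  \end{equation}
  It follows that $\chi_i:=\sum_{k\ge1}\E[g_{i+k}\,|\,\mathcal F_i]$ is
  bounded, and $\mathcal M_k:=G_k+\chi_k-\chi_0$ is a martingale. Its
  increments are bounded and form a stationary sequence of functions of $\xi$.
  By the ergodic theorem, (W1) applies with
  \[
    s^2=\lim_{k\to\infty}\frac{\E[\mathcal M_k^2]}k
    =\lim_{k\to\infty}\frac{\Var(G_k)}k
    =\Var(g_1)+2\sum_{j\ge2}\Cov(g_1,g_j),
  \]
  where the series converges absolutely by \eqref{eq:mix}. Finally, each
  $\kappa_i$ is a decreasing function of $\xi$, so
  $\Cov(\kappa_1,\kappa_j)\ge0$ by Harris' inequality. Also
  $\Var(\kappa_1)>0$, since $\kappa_1$ is strictly decreasing in $\xi(0)$,
  which is non-degenerate and independent of the other rates. Thus $\sigma>0$.
\end{proof}

\end{document}
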